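\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of Newton's law for concentrated solitons of the
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benci, Ghimenti and Micheletti on the
shape and the motion, as $\eps\to0$, of the solitons of
\[
i\frac{\partial\psi}{\partial t}=-\frac1{2m}\Delta\psi+\frac12W_\eps'(\psi)+V(x)\psi .
\]
An elementary tail estimate for almost minimizers replaces
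concentration-com\-pact\-ness, and the soliton is obtained by cutting off the
solution around its own barycenter. The ground state may be degenerate or
nonunique. The proof also gives explicit rates for the errors in the
equations of motion.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{soliton} is a lump of a nonlinear field which holds together as it
moves. When the lump is very small, it should respond to an external force as
a material point does. For the nonlinear Schr\"odinger equation (NSE)
\begin{equation}\label{nse}
i\frac{\partial\psi}{\partial t}=-\frac1{2m}\Delta\psi+\frac12W_\eps'(\psi)+V(x)\psi ,
\end{equation}
whose nonlinear term produces lumps of width $\eps$, this was made precise by
Benci, Ghimenti and Micheletti \cite[Theorem 1]{BGM12}. The solution splits
for all times as
\[
\psi=\Psi_\eps+\varphi_\eps ,
\]
where the soliton $\Psi_\eps$ lives in a small ball and obeys Newton's
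equations up to small errors, and $\varphi_\eps$ is a wave. The purpose of
this paper is to give a simpler proof of their theorem (Theorem \ref{main}
and Corollary \ref{newton} below).

The methods of Bronski and Jerrard \cite{BJ00}, Keraani \cite{Ke06} and
Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS04} rest on the
nondegeneracy of the ground state. So do the recent quantitative results of
Ardila and Carles \cite{AC26}. This assumption is avoided in \cite{BGM10} for
confining potentials, and in \cite{Bo} on finite time intervals. Babin and
Figotin \cite{BF} deduce Newton's law from the local conservation laws,
assuming that the solutions concentrate along a given curve.

The proof in \cite{BGM12} starts from the compactness of minimizing sequences
and the exponential decay of ground states, both quoted from \cite{BBGM07}
(see also \cite{CL82,Li84}). It then mollifies $|\psi|^2$, cuts $\psi$ along
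the level sets of the mollified density, and estimates the position and the
volume of the transition region and the fluxes across it. We replace all this
by two steps.
\begin{enumerate}
\item If the energy of a function exceeds the minimum by $d$, its charge
beyond distance $s$ from its median is at most $C(e^{-\gamma s}+d)$ (Lemma
\ref{tail}). This follows from a dilation and a cut along a hyperplane.
\item We multiply $\psi$ by a fixed cutoff, placed so that its center is the
barycenter of the product (Lemma \ref{center}). The implicit function theorem
gives this point together with its velocity.
\end{enumerate}
Besides the well-posedness of the Cauchy problem, we quote only textbook facts
such as the Gagliardo--Nirenberg inequality and Rellich's theorem. The first
step also allows us to center the limiting profile at the barycenter. This
needs an accuracy $o(\eps)$, finer than the localization carried out in
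\cite{BGM12}.

Several ingredients are borrowed. The splitting \eqref{split} of the energy,
and the comparison with the total momentum which controls the pressure, come
from \cite{BGM12}. The dilation in Lemma \ref{tail} is the usual one behind
subadditivity inequalities (see e.g.\ \cite[Section 2]{JL22}), and the
iteration is Widman's hole-filling \cite{Wi71}. Truncated centers of mass are
used in \cite{BJ00,BF}, and defining a center by a truncated moment equation
is the idea of an $M$-estimator \cite{Hu64}.

\subsection{Notations}

Integrals with no domain are over $\R^N$, $N\ge1$. We write $\|\cdot\|_k$ for
the $L^k$ norm and $B(z,s)$ for the closed ball with center $z$ and radius
$s$. We put $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise. The
positive constants $C$, $\gamma$ and those implied by $O(\cdot)$ depend only
on $N,m,W,V$ and on the number $M$ in \eqref{adm}. In particular,
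\emph{they do not depend on $\eps$ or on $t\in\R$}. In the proofs we often
drop the index $\eps$.

\subsection{Statement of the problem}

Given $m>0$ and $W:[0,\infty)\to\R$, set
\[
W_\eps(s)=\eps^{-N-2}\,W(\eps^{N/2}s),\qquad
W_\eps'(\psi)=W_\eps'(|\psi|)\frac{\psi}{|\psi|},
\]
\[
J(u)=\int\Big(\frac{|\nabla u|^2}{2m}+W(|u|)\Big),\qquad
c_0=\inf\{J(u):u\in H^1,\ \|u\|_2=1\}.
\]
A \emph{ground state} is a function $U\ge0$ which attains $c_0$. It solves
$-\frac1{2m}\Delta U+\frac12W'(U)=\omega U$ for some $\omega\in\R$. We write
$U_\eps(x)=\eps^{-N/2}U(x/\eps)$, and we remove the translations by setting
\[
\Gamma=\Big\{U\text{ ground state}:\ \int y\,U(y)^2\,dy=0\Big\}.
\]
(Ground states have finite moments, by Lemma \ref{tail} with $d=0$.) The
energy of \eqref{nse} is
\[
E_\eps(\psi)=\int\Big(\frac{|\nabla\psi|^2}{2m}+W_\eps(|\psi|)+V|\psi|^2\Big).
\]
As in \cite{BGM12}, we fix $U\in\Gamma$, $\bar q,\bar p\in\R^N$ and $M>0$, and
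we consider the solution $\psi_\eps$ of \eqref{nse} with datum
\begin{equation}\label{datum}
\psi_{0,\eps}=U_\eps(x-\bar q)\,e^{i\bar p\cdot x}+\varphi_{0,\eps},\qquad
\varphi_{0,\eps}\in H^1 .
\end{equation}
The datum is called \emph{admissible} if
\begin{equation}\label{adm}
\|\psi_{0,\eps}\|_2=1,\qquad E_\eps(\psi_{0,\eps})\le\frac{c_0}{\eps^2}+M .
\end{equation}

\subsection{The main results}

The hypotheses are the following.
\begin{description}
\item[(i)] $W$ is of class $C^2$, $W(0)=W'(0)=W''(0)=0$, $W$ is negative
somewhere, and
\begin{align*}
|W''(s)|&\le C(s^{\alpha-2}+s^{\beta-2}) &&\text{with }2<\alpha\le\beta<2^*,\\
W(s)&\ge-Cs^\nu\quad\text{for large }s, &&\text{with }2<\nu<2+4/N .
\end{align*}
\item[(ii)] $V$ is of class $C^2$, its first and second derivatives are
bounded, and $0\le V\le V_0<\infty$.
\item[(iii)] $c_0<0$.
\end{description}
By (i) and the Gagliardo--Nirenberg inequality, $c_0$ is finite. Hypotheses
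(i) and (ii) are those of \cite{BGM12}. Hypothesis (iii) is used there
tacitly, and the theorem is false without it (Remark \ref{negative}).

\begin{theorem}\label{main}
Assume (i)--(iii) and let the data be admissible. For small $\eps$ there is a
curve $q_\eps\in C^1(\R,\R^N)$ such that
$\psi_\eps=\Psi_\eps+\varphi_\eps$, where $\Psi_\eps(t)$ is the product of
$\psi_\eps(t)$ with a cutoff supported in $B(q_\eps(t),4\sqrt\eps)$,
$\|\varphi_\eps(t)\|_2=O(\eps)$, and
\begin{equation}\label{shape}
\sup_{t\in\R}\ \inf_{U\in\Gamma}\
\big\|\,|\Psi_\eps(t)|-U_\eps(\cdot-q_\eps(t))\big\|_2\to0
\qquad\text{as }\eps\to0 .
\end{equation}
For all $t\in\R$,
\begin{equation}\label{motion}
\dot q_\eps=\frac{p_\eps}{m_\eps}+K_\eps,\qquad
\dot p_\eps=-\nabla V(q_\eps)+F_\eps+H_\eps ,
\end{equation}
where
\begin{itemize}
\item[(a)] $q_\eps=\int x|\Psi_\eps|^2\big/\int|\Psi_\eps|^2$ is the
barycenter of the soliton;
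\item[(b)] $m_\eps=m\int|\Psi_\eps|^2=m+O(\eps^2)$ is its mass;
\item[(c)] $p_\eps=\im\int\overline{\Psi_\eps}\,\nabla\Psi_\eps$ is its
momentum;
\item[(d)] $K_\eps=O(\eps)$ and $H_\eps=O(\sqrt\eps)$, uniformly in $t$;
\item[(e)] $F_\eps$ is the pressure of the wave on the soliton, given by the
stress tensor as in \eqref{pressure}, and for all $\tau_0,\tau_1\in\R$
\[
\Big|\int_{\tau_0}^{\tau_1}F_\eps\,dt\Big|\le C\sqrt\eps\,\big(1+|\tau_1-\tau_0|\big).
\]
\end{itemize}
Finally, if the perturbation in \eqref{datum} is small, that is
$\|\varphi_{0,\eps}\|_{H^1}\to0$, then
\begin{equation}\label{initial}
q_\eps(0)=\bar q+o(1),\qquad p_\eps(0)=\bar p+o(1).
\end{equation}
\end{theorem}

\begin{cor}\label{newton}
Let $(\mathfrak q,\mathfrak p)$ solve $\dot{\mathfrak q}=\mathfrak p/m$,
$\dot{\mathfrak p}=-\nabla V(\mathfrak q)$ with datum
$(q_\eps(0),p_\eps(0))$. Then
\[
|q_\eps(t)-\mathfrak q(t)|+|p_\eps(t)-\mathfrak p(t)|\le C\eps\,e^{C|t|}
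\qquad\text{for all }t\in\R .
\]
\end{cor}

The next three remarks concern points which the statement in \cite{BGM12}
leaves implicit. They are not used in the proof.

\begin{rem}\label{negative}
Take $h\in C_c^\infty$ with $\|h\|_2=1$, and let
$h_\lambda=\lambda^{-N/2}h(\cdot/\lambda)$. As $\lambda\to\infty$ with $\eps$
fixed, $J(h_\lambda)\to0$ and $\limsup E_\eps(h_\lambda)\le V_0$. Hence
$c_0\le0$ always. If $c_0=0$, these arbitrarily flat functions are admissible
with $M=V_0+1$, and they contain no soliton. So (iii) is necessary both for
the theorem and for the concentration lemma \cite[Lemma 10]{BGM12}. It holds,
for instance, if $W(s)/s^{2+4/N}\to-\infty$ as $s\to0$
\cite[Theorem 1.1]{JL22}.

Smallness of $\varphi_{0,\eps}$ is no substitute for (iii). Let $N=1$, $V=0$,
and let $\kappa$ be the best constant in
$\kappa\|u\|_6^6\le\frac1{2m}\|u'\|_2^2$ for $\|u\|_2=1$. Choose $W$ as in (i)
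with $W(s)\ge-\kappa s^6$, and with equality on $[0,1]$. Then $c_0=0$, and an
optimizer $U$, rescaled so that $0<U\le1$, is a ground state. By the
pseudoconformal invariance, the datum $U_\eps e^{imbx^2/2}$ evolves for
$t\ge0$ with modulus $(1+bt)^{-1/2}U_\eps(x/(1+bt))$. It disperses, however
small $b>0$ is.
\end{rem}

\begin{rem}
The smallness of $\varphi_{0,\eps}$, required in the introduction of
\cite{BGM12}, is needed only for \eqref{initial}. Without it, \eqref{datum}
does not relate the datum to $\bar q$ and $\bar p$ at all. Smallness in $L^2$
would not suffice, as the data $U_\eps e^{ip'\cdot x}$ with $\bar q=\bar p=0$
and $p'\neq0$ show.
\end{rem}

\begin{rem}\label{which}
If the ground state is unique up to translations, then $\Gamma=\{U\}$ and
\eqref{shape} holds with this $U$. Otherwise the ground state in
\eqref{shape} may depend on $\eps$ and $t$, as it does in
\cite[Lemma 10]{BGM12}. No single $U$ can then serve for all admissible data,
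since every element of $\Gamma$ gives rise to such data. See also Remark
\ref{isolated}.
\end{rem}

\section{The dynamics of solitons}

This section collects the exact identities and the definition of the soliton.
The estimates are left to Section \ref{limit}.

\subsection{First integrals and balance laws}

We use the standard theory of the Cauchy problem (\cite{Ka87,Ka89},
\cite[Chapters 4--6]{Ca03}). Under (i) and (ii), each datum in $H^1$ gives a
unique solution $\psi\in C(\R,H^1)\cap C^1(\R,H^{-1})$, which conserves the
charge $\|\psi\|_2^2$ and the energy. The solution depends continuously on the
datum, in $C([-\tau,\tau],H^1)$ for every $\tau$. If the datum is in $H^2$,
then $\psi\in C(\R,H^2)\cap C^1(\R,L^2)$.

Set
\[
\rho=|\psi|^2,\qquad j=\im(\bar\psi\nabla\psi),\qquad P=\int j,\qquad
u(t,y)=\eps^{N/2}|\psi(t,\eps y)| .
\]
Almost everywhere $|\nabla\psi|^2=|\nabla|\psi||^2+|j|^2/\rho$, where the
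quotient is read as $0$ if $\rho=0$. Hence
\begin{equation}\label{split}
E_\eps(\psi)=\frac{J(u)}{\eps^2}+\int\Big(\frac{|j|^2}{2m\rho}+V\rho\Big).
\end{equation}
Since $\|u\|_2=1$, $J(u)\ge c_0$ and $V\ge0$, condition \eqref{adm} gives at
all times
\begin{equation}\label{apriori}
J(u)\le c_0+M\eps^2,\qquad \int\frac{|j|^2}{\rho}\le 2mM .
\end{equation}

If $f(x)$ is real, smooth and constant outside a compact set, the usual
balance laws hold:
\begin{equation}\label{balance}
\frac d{dt}\int f\rho=\frac1m\int\nabla f\cdot j,\qquad
\frac d{dt}\int fj=-\int f\rho\,\nabla V+\int T\,\nabla f .
\end{equation}
Here $T$ is the stress tensor,
\[
T_{kl}=\frac1m\re(\partial_k\psi\,\partial_l\bar\psi)
+\delta_{kl}\Big(\frac12|\psi|W_\eps'(|\psi|)-W_\eps(|\psi|)-\frac{\Delta\rho}{4m}\Big),
\]
and $\Delta\rho$ is a distribution. Indeed, for an $H^2$ solution the left
sides of \eqref{balance} are $2\re\int f\bar\psi\,\partial_t\psi$ and
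$\re\int\overline{i\partial_t\psi}\,(2f\nabla\psi+\psi\nabla f)$, and it
suffices to insert \eqref{nse} and integrate by parts. All the integrals in
\eqref{balance} are continuous functions of $\psi\in H^1$. So the identities,
integrated in time, extend to $H^1$ solutions by approximating the datum, and
they can then be differentiated again.

\subsection{Definition of the soliton}

Put $r=\sqrt\eps$ and assume $4r\le1$. Fix a smooth function
$0\le\chi_1\le1$, equal to $1$ on $B(0,3)$ and supported in $B(0,4)$. Let
\[
\chi(x)=\chi_1(x/r),\qquad g(x)=x\,\chi(x)^2,\qquad
G(t,z)=\int g(x-z)\,\rho(t,x)\,dx .
\]
Then $|g(x)|\le\min\{|x|,1\}$. The Jacobian matrix $g'$ is bounded uniformly
in $\eps$, and it is the identity on $B(0,3r)$.

The equation $G(t,z)=0$ says that $z$ is the barycenter of
$|\chi(\cdot-z)\psi(t)|^2$. To discard solutions far from the lump, we
consider it in the open set
\[
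\Omega=\Big\{(t,z):\ \int_{B(z,r)}\rho(t,x)\,dx>\frac12\Big\}.
\]

\begin{definition}\label{def}
Let $q(t)$ be the point such that $(t,q(t))\in\Omega$ and $G(t,q(t))=0$. The
\emph{soliton} and the \emph{wave} are
\[
\Psi(t,x)=\chi(x-q(t))\,\psi(t,x),\qquad \varphi=\psi-\Psi .
\]
\end{definition}

Lemma \ref{center} will show that, for small $\eps$, the point $q(t)$ exists,
is unique and is a $C^1$ function of $t$.

\subsection{The equations of motion}

By \eqref{balance}, $G$ is of class $C^1$ and
\begin{equation}\label{dG}
\partial_tG=\frac1m\int g'(x-z)\,j,\qquad \partial_zG=-\int g'(x-z)\,\rho .
\end{equation}
These formulas will give $\dot q$. From now on $f=\chi(\cdot-q(t))^2$, so that
the momentum of the soliton is $p=\im\int\bar\Psi\nabla\Psi=\int fj$. If $q$
is $C^1$, then \eqref{balance} and the chain rule give
\begin{equation}\label{pressure}
\dot p=-\int f\rho\,\nabla V+F-\int(\dot q\cdot\nabla f)\,j,
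\qquad\text{where}\quad F=\int T\,\nabla f .
\end{equation}
The term $F$ is the flux of the stress across the shell
$3r\le|x-q|\le4r$, where the soliton meets the wave.

\section{The limit dynamics}\label{limit}

Here we locate the charge, construct the barycenter, and then prove Theorem
\ref{main}. Throughout, $\eps$ is sufficiently small.

\subsection{Concentration of the charge}

\begin{lemma}\label{tail}
Let $u\in H^1$, $u\ge0$, $\|u\|_2=1$, and $J(u)\le c_0+d$ with $0\le d\le1$.
Then $\|u\|_{H^1}\le C$, and there is $\xi\in\R^N$ such that
\[
\int_{|y-\xi|>s}u^2\le C\,(e^{-\gamma s}+d)\qquad\text{for all }s\ge0 .
\]
\end{lemma}

\begin{proof}
For $v\in H^1$ with $v\ge0$ and $\mu=\|v\|_2^2\le1$, put
$\D(v)=J(v)-c_0\|v\|_2^2$. Thus $\D(u)\le d$.

\emph{Step 1: $\D$ is coercive when $\mu\le1/2$.} If $v\neq0$, the function
$v(\mu^{1/N}\cdot)$ has unit norm, so
$\mu c_0\le\frac{\mu^{2/N}}{2m}\|\nabla v\|_2^2+\int W(v)$. That is,
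\begin{equation}\label{dilation}
\D(v)\ge\frac{1-\mu^{2/N}}{2m}\,\|\nabla v\|_2^2\ge0 .
\end{equation}
By (i) and (iii), $W(s)\ge\frac{c_0}2s^2-Cs^\nu$ for all $s\ge0$. Let
$\sigma=N(\nu-2)/2\in(0,2)$. The Gagliardo--Nirenberg inequality
$\|v\|_\nu^\nu\le C\|\nabla v\|_2^\sigma\|v\|_2^{\nu-\sigma}$ and $\mu\le1$
give
\[
\D(v)\ge\frac1{2m}\|\nabla v\|_2^2+\frac{|c_0|}2\|v\|_2^2
-C\|\nabla v\|_2^{\sigma}\|v\|_2^{2-\sigma}.
\]
Taking $v=u$, we get $\|u\|_{H^1}\le C$. For general $v$, Young's inequality
gives $\|v\|_2^2\le C(\D(v)+\|\nabla v\|_2^2)$. Together with
\eqref{dilation}, this yields
\begin{equation}\label{coercive}
\|v\|_{H^1}^2\le C\,\D(v)\qquad\text{if }\|v\|_2^2\le\tfrac12 .
\end{equation}

\emph{Step 2: cutting beyond the median.} Choose $\xi$ so that each hyperplane
$y_k=\xi_k$ divides $\int u^2$ in half, and translate $\xi$ to $0$. For
$n=0,1,2,\dots$ let
\[
a_n=\int_{y_1>n}\big(|\nabla u|^2+u^2+u^\beta\big),\qquad
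v=\min\{1,(y_1-n)^+\}\,u .
\]
Then $a_0\le C$, $\|v\|_{H^1}\le C$ and $\|v\|_2^2\le\frac12$. Outside the
slab $n<y_1<n+1$, one of the functions $v$, $u-v$ equals $u$ and the other
vanishes. In the slab, the integrands of $\D(v)$, $\D(u-v)$ and $\D(u)$ are
bounded in absolute value by $C(|\nabla u|^2+u^2+u^\beta)$, because
$|W(s)|\le C(s^2+s^\beta)$. Since $\D(u-v)\ge0$ by \eqref{dilation},
\[
\D(v)\le\D(v)+\D(u-v)\le d+C(a_n-a_{n+1}).
\]
The Sobolev inequality, the bound $\|v\|_{H^1}\le C$ and \eqref{coercive} now
give
\[
a_{n+1}\le\|v\|_{H^1}^2+\|v\|_\beta^\beta\le C\|v\|_{H^1}^2
\le C_1(d+a_n-a_{n+1}).
\]
Hence $a_{n+1}\le\theta(a_n+d)$ with $\theta=C_1/(1+C_1)<1$, and so
$a_n\le C(\theta^n+d)$. The same bound holds for each of the $2N$ half-spaces
$\pm y_k>n$. For $n=\lfloor s/\sqrt N\rfloor$ these cover $\{|y|>s\}$.
\end{proof}

By \eqref{apriori}, the lemma applies to $u(t,\cdot)$ with $d=M\eps^2$.
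Scaling back, for every $t$ we find a point $z=\xi(t)$ such that
\begin{equation}\label{conc}
\int_{|x-z|>s}\rho\le C\,(e^{-\gamma s/\eps}+\eps^2)\qquad\text{for all }s\ge0 .
\end{equation}
No regularity of $\xi(t)$ is needed. Since $\int\rho=1$, the estimate
\eqref{conc} remains true, with a larger $C$, when $z$ is moved by $O(\eps)$.

Let $z$ be any point which satisfies \eqref{conc}. Taking $s=r$, or
integrating against $2s\,ds$ on $(0,1)$, we obtain
\begin{equation}\label{second}
\int_{|x-z|>r}\rho=O(\eps^2),\qquad
\int\min\{|x-z|^2,1\}\,\rho=O(\eps^2).
\end{equation}
The Cauchy--Schwarz inequality and \eqref{apriori} then give
\begin{equation}\label{first}
\int_{|x-z|>r}|j|=O(\eps),\qquad
\int\min\{|x-z|,1\}\,\rho=O(\eps),\qquad |P|\le C .
\end{equation}

\subsection{Existence of the barycenter}

\begin{lemma}\label{center}
The point $q(t)$ of Definition \ref{def} exists and is unique, and
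\eqref{conc}--\eqref{first} hold with $z=q(t)$. Moreover $q\in C^1(\R,\R^N)$
and
\begin{equation}\label{velocity}
\dot q=\frac Pm+O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and let $\xi=\xi(t)$. If $z\in B(\xi,2r)$, then $g'(x-z)$ is the
identity for $x\in B(\xi,r)$. So \eqref{dG}, and \eqref{second}--\eqref{first}
at the point $\xi$, give
\begin{equation}\label{Gest}
\partial_zG(t,z)=-\mathrm{Id}+O(\eps^2),\quad
\partial_tG(t,z)=\frac Pm+O(\eps),\quad G(t,\xi)=O(\eps).
\end{equation}
Therefore $z\mapsto z+G(t,z)$ maps $B(\xi,2r)$ into itself, with Lipschitz
constant at most $\frac12$. Its unique fixed point $q$ satisfies
$|q-\xi|\le2|G(t,\xi)|=O(\eps)$. Hence \eqref{conc} holds with $z=q$, and in
particular $(t,q)\in\Omega$.

If $(t,z)\in\Omega$, the balls $B(z,r)$ and $B(\xi,r)$ intersect, since each
carries more than half of the charge. Thus $z\in B(\xi,2r)$, and $q$ is the
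only zero of $G(t,\cdot)$ with $(t,q)\in\Omega$. As $\Omega$ is open, the
implicit function theorem shows that $q$ is $C^1$, with
$\dot q=-(\partial_zG)^{-1}\partial_tG$. Now \eqref{Gest} gives
\eqref{velocity}.
\end{proof}

\subsection{The soliton as $\eps\to0$}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\Psi$ and $\varphi$ as in Definition \ref{def}, and we use
\eqref{second} and \eqref{first} with $z=q(t)$.

\emph{Position.} The support property and (a) hold by construction. Since
$\Psi=\psi$ on $B(q,r)$,
\begin{equation}\label{pP}
\|\varphi\|_2=O(\eps),\qquad m_\eps=m+O(\eps^2),\qquad p=P+O(\eps).
\end{equation}
By \eqref{velocity}, $K=\dot q-p/m_\eps=O(\eps)$.

\emph{Momentum.} By (ii), $|\nabla V(x)-\nabla V(q)|\le C\min\{|x-q|,1\}$.
Hence \eqref{balance}, with test function $1$, gives
\begin{equation}\label{force}
\dot P=-\int\rho\,\nabla V=-\nabla V(q)+O(\eps).
\end{equation}
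By \eqref{pressure}, the second equation in \eqref{motion} holds with
\[
H=\Big(\nabla V(q)-\int\rho\,\nabla V\Big)+\int(1-f)\rho\,\nabla V
-\int(\dot q\cdot\nabla f)\,j .
\]
The first two terms are $O(\eps)$. The third is $O(\eps/r)=O(\sqrt\eps)$,
because $|\dot q|\le C$, $|\nabla f|\le C/r$ and $\nabla f=0$ on $B(q,r)$.
This proves (d). Subtracting \eqref{force} from \eqref{motion}, we get
\[
F=\frac d{dt}(p-P)+O(\sqrt\eps),
\]
and (e) follows from \eqref{pP}.

\emph{Shape.} Take any $\eps_n\to0$ and $t_n\in\R$, and put
$q_n=q_{\eps_n}(t_n)$,
\[
u_n(y)=\eps_n^{N/2}|\psi_{\eps_n}(t_n,q_n+\eps_ny)|,\qquad
v_n(y)=\eps_n^{N/2}|\Psi_{\eps_n}(t_n,q_n+\eps_ny)| .
\]
To prove \eqref{shape}, it suffices to show that a subsequence of $v_n$
converges in $L^2$ to an element of $\Gamma$. By \eqref{pP}, (a) and
\eqref{second},
\begin{equation}\label{moments}
\|u_n-v_n\|_2\to0,\qquad \int y\,v_n^2=0,\qquad \int|y|^2v_n^2\le C .
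\end{equation}
By Lemma \ref{tail}, $u_n$ is bounded in $H^1$. By Rellich's theorem, a
subsequence converges weakly in $H^1$ and strongly in $L^2_{\rm loc}$ to some
$U^*\ge0$. The last bound in \eqref{moments} gives
$\int_{|y|>L}(1+|y|)v_n^2\le C/L$ for $L\ge1$. Hence $v_n\to U^*$ in $L^2$ and
$\int y\,(U^*)^2=0$. Then $u_n\to U^*$ in $L^2$, and in $L^\beta$ by
interpolation. So $\|U^*\|_2=1$ and $\int W(u_n)\to\int W(U^*)$. By weak lower
semicontinuity and \eqref{apriori}, $J(U^*)\le c_0$. Thus $U^*\in\Gamma$.

\emph{Initial data.} Suppose $\|\varphi_{0,\eps}\|_{H^1}\to0$. At $t=0$ the
charge in $B(\bar q,r)$ tends to $1$, so this ball meets $B(q(0),r)$ and
$|q(0)-\bar q|\le2r$. Writing $\Phi=U_\eps(x-\bar q)e^{i\bar p\cdot x}$ and
integrating by parts,
\[
P(0)=\bar p+\im\int\overline{(2\Phi+\varphi_{0,\eps})}\,\nabla\varphi_{0,\eps}
=\bar p+o(1).
\]
With \eqref{pP}, this proves \eqref{initial}.
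\end{proof}

\begin{proof}[Proof of Corollary \ref{newton}]
By \eqref{velocity} and \eqref{force}, the pair $(q,P)$ solves Newton's
equations with an error $O(\eps)$, and $\nabla V$ is Lipschitz. Since
$p=P+O(\eps)$ at all times, Gronwall's inequality gives the estimate.
\end{proof}

\begin{rem}\label{isolated}
Suppose that the ground state $U$ in \eqref{datum} is an isolated point of
$\Gamma$ in $L^2$, as it is when $\Gamma$ is finite, and that
$\|\varphi_{0,\eps}\|_2\to0$. Then \eqref{shape} holds with this fixed $U$.
Indeed, the profile $v(t)=\eps^{N/2}|\Psi(t,q(t)+\eps\,\cdot)|$ is a
continuous curve in $L^2$ which is uniformly close to $\Gamma$. At $t=0$ it is
within $o(1)$ of a translate of $U$, and the translation tends to $0$ by
\eqref{moments}. So the curve starts near $U$ and cannot move away from it.
When $U$ is not isolated, we claim only \eqref{shape}.
\end{rem}

\begin{thebibliography}{99}

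\bibitem{AC26} A.~H. Ardila, R. Carles, \emph{Soliton dynamics for the
cubic--quintic nonlinear Schr\"odinger equation with a potential},
arXiv:2609.25648.

\bibitem{BF} A. Babin, A. Figotin, \emph{Newton's law for a trajectory of
concentration of solutions to nonlinear Schr\"odinger equation},
arXiv:1312.3688.

\bibitem{BBGM07} J. Bellazzini, V. Benci, M. Ghimenti, A.~M. Micheletti,
\emph{On the existence of the fundamental eigenvalue of an elliptic problem in
$\R^N$}, Adv. Nonlinear Stud. 7 (2007), 439--458.

\bibitem{BGM10} V. Benci, M. Ghimenti, A.~M. Micheletti, \emph{The nonlinear
Schroedinger equation: solitons dynamics}, J. Differential Equations 249
(2010), 3312--3341.

\bibitem{BGM12} V. Benci, M. Ghimenti, A.~M. Micheletti, \emph{On the dynamics
of solitons in the nonlinear Schroedinger equation}, Arch. Ration. Mech. Anal.
205 (2012), 467--492. We refer to the version arXiv:1104.3989.

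\bibitem{Bo} C. Bonanno, \emph{Long time dynamics of highly concentrated
solitary waves for the nonlinear Schr\"odinger equation}, arXiv:1312.5463.

\bibitem{BJ00} J.~C. Bronski, R.~L. Jerrard, \emph{Soliton dynamics in a
potential}, Math. Res. Lett. 7 (2000), 329--342.

\bibitem{Ca03} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant
Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CL82} T. Cazenave, P.-L. Lions, \emph{Orbital stability of standing
waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85
(1982), 549--561.

\bibitem{FGJS04} J. Fr\"ohlich, S. Gustafson, B.~L.~G. Jonsson, I.~M. Sigal,
\emph{Solitary wave dynamics in an external potential}, Comm. Math. Phys. 250
(2004), 613--642.

\bibitem{Hu64} P.~J. Huber, \emph{Robust estimation of a location parameter},
Ann. Math. Statist. 35 (1964), 73--101.

\bibitem{JL22} L. Jeanjean, S.-S. Lu, \emph{On global minimizers for a mass
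constrained problem}, arXiv:2108.04142.

\bibitem{Ka87} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann.
Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{Ka89} T. Kato, \emph{Nonlinear Schr\"odinger equations}, in
Schr\"odinger Operators, Lecture Notes in Phys. 345, Springer, 1989, 218--263.

\bibitem{Ke06} S. Keraani, \emph{Semiclassical limit for nonlinear
Schr\"odinger equation with potential. II}, Asymptot. Anal. 47 (2006),
171--186.

\bibitem{Li84} P.-L. Lions, \emph{The concentration-compactness principle in
the calculus of variations. The locally compact case}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

\bibitem{Wi71} K.-O. Widman, \emph{H\"older continuity of solutions of
elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
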